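\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]

\begin{document}
\title[The Ding--Iohara algebras are Hopf algebras]
{A short proof that the Ding--Iohara algebras are Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Iohara showed that Drinfeld's comultiplication of currents still
defines a Hopf algebra when the rational structure functions are replaced by
arbitrary solutions of $g_{ij}(z)g_{ji}(z^{-1})=1$. We give a short proof, for
both the functional and the Laurent series version of their algebra. In the
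first version the cubic relation is redundant. In the second, each mixed term
of its coproduct vanishes because its six words are multiples of a single
series. The antipode has to be checked on the Cartan relations only.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction.}

Besides the presentation by Chevalley generators, a quantum affine algebra has
Drinfeld's presentation by currents \cite{Dr}. The latter comes with its own
comultiplication, also due to Drinfeld (see \cite{DF}), under which each
current has at most two terms.

Ding and Iohara \cite{DI} found that this comultiplication depends only on a
functional equation for the structure functions. They defined algebras
$U_q(g,\gsl_n)$ in a functional version and in a Laurent series version, and
their main theorem is that both are Hopf algebras. They prove the first case by
expanding the coproduct of each relation, the cubic one being the longest, and
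they indicate that the second case is similar. They do not write out the
compatibility of the antipode with the relations.

The Serre relations are also the main point of later proofs. Enriquez
\cite{E1} and Gross\'e \cite{Gr} treated quantum affine algebras through
shuffle algebras. Chen, Jing, Kong and Tan \cite{CJKT} showed, by a long
operator product computation, that the Serre relations are equivalent to the
vanishing of a normal ordered product at special points, and they deduced the
Hopf structure from this. Damiani \cite{Da} constructed the coproduct from
exponentials of locally nilpotent derivations. These works allow more general
Cartan matrices, but they use particular rational structure functions. For
general rational functions, Negu\c{t} \cite{N} divides by the whole kernel of
the map to the shuffle algebra, and generators of that kernel must then be
found to obtain a presentation. Serre relations with nonconstant coefficients
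appear in \cite{E2}. Hattori and Yanagida \cite{HY} extended the theorem of
\cite{DI} to a dynamical setting and to other types.

In this paper we prove both versions of the theorem without multiplying out the
coproduct of the cubic relation. When three currents are distributed over both
tensor factors, one of them is alone in its factor and can be moved past the
other two. Those two have a normal ordered product, because the numerator and
denominator of their structure function are coprime. So all six orderings are
multiples of one series, and the cubic relation reduces to the definition of
its coefficient. We need no pairing, no description of a kernel and no
identity special to rational functions. The remaining relations are read off
from one table.

Several ingredients are borrowed. Normal ordered products are used for this
problem in \cite{CJKT}, the closest work in method. Here we need them only for
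two currents, where they come from a B\'ezout identity. Identity \eqref{null}
below is the usual shuffle form of a Serre relation \cite{FO,E1,N}. It is
standard to impose relations one at a time as skew-primitive elements, and the
expectation that a lowest relation is primitive comes from ordinary quantum
groups (compare \cite[Chapter~1]{L}). Our matrix notation imitates \cite{RS}.

For arbitrary analytic structure functions, no topology on the Laurent series
version is specified in \cite{DI}, and we do not construct one. We prove the
theorem in the sense it has there, as a statement about generating functions.
At the end we give explicit completions in the rational and elliptic cases.

\section{}

Let $(a_{ij})$ be the Cartan matrix of type $A_{n-1}$ and let $q\ne0,\pm1$. Let
$g_{ij}(z)$, $0<i,j<n$, be meromorphic functions with
\[
g_{ij}(z)=g_{ji}(z^{-1})^{-1},\qquad g_{ij}=1\ \text{ if }a_{ij}=0 .
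\]
We write $\gamma=q^c$, and $\delta$ is the delta distribution at $1$.

\begin{defn}\label{d1}
The functional algebra $U_q(g,\gsl_n)$ is generated by an invertible central
element $\gamma^{1/2}$, currents $x_i^\pm(z)$, and invertible currents
$\vphi_i(z),\psi_i(z)$. The following relations are imposed wherever their
coefficients are defined:
\begin{equation}\label{cartan}
\begin{gathered}
{}[\vphi_i(z),\vphi_j(w)]=[\psi_i(z),\psi_j(w)]=0,\\
\vphi_i(z)\psi_j(w)\vphi_i(z)^{-1}\psi_j(w)^{-1}
 =g_{ij}(\gamma^{-1}z/w)\,g_{ij}(\gamma z/w)^{-1},\\
\vphi_i(z)x_j^\pm(w)\vphi_i(z)^{-1}
 =g_{ij}(\gamma^{\mp1/2}z/w)^{\pm1}x_j^\pm(w),\\
\psi_i(z)x_j^\pm(w)\psi_i(z)^{-1}
 =g_{ji}(\gamma^{\mp1/2}w/z)^{\mp1}x_j^\pm(w),
\end{gathered}
\end{equation}
\begin{equation}\label{comm}
[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{q-q^{-1}}
\Bigl\{\delta\Bigl(\frac{z}{\gamma w}\Bigr)\psi_i(\gamma^{1/2}w)
-\delta\Bigl(\frac{\gamma z}{w}\Bigr)\vphi_i(\gamma^{1/2}z)\Bigr\},
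\end{equation}
\begin{equation}\label{quad}
x_i^\pm(z)x_j^\pm(w)=g_{ij}(z/w)^{\pm1}x_j^\pm(w)x_i^\pm(z),
\end{equation}
\begin{equation}\label{cubic}
S\bigl(x_i^\pm(z_1),x_i^\pm(z_2),x_j^\pm(z_3)\bigr)=0\qquad\text{if }a_{ij}=-1.
\end{equation}
Here
\begin{align*}
S(X_1,X_2,X_3)={}&(X_1X_2+X_2X_1)X_3+X_3(X_1X_2+X_2X_1)\\
&-h\,(X_1X_3X_2+X_2X_3X_1),
\end{align*}
\[
h=\frac{(u+1)(v_1v_2+1)}{uv_1+v_2},\qquad
u=g_{ii}(z_1/z_2),\quad v_r=g_{ij}(z_r/z_3).
\]
\end{defn}

The function $h$ is symmetric in $z_1,z_2$, so \eqref{cubic} is the symmetrized
relation of \cite{DI}. It is also unchanged when $u,v_1,v_2$ are all inverted.

We have made two conventions explicit. First, $g_{ij}=1$ for $a_{ij}=0$, so
\eqref{quad} includes the commutation relation that \cite{DI} lists separately.
Second, the last line of \eqref{cartan} has $g_{ji}$ where \cite{DI} prints
$g_{ij}$. Neither convention changes any example in \cite{DI}, and we explain
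after the proof why both are needed.

\begin{thm}[Ding--Iohara]\label{t1}
The following formulas, in which $\gamma_1=\gamma\ot1$ and
$\gamma_2=1\ot\gamma$, make $U_q(g,\gsl_n)$ a Hopf algebra.

\noindent{\bf Coproduct $\Delta$}
\begin{align*}
\Delta(\gamma^{1/2})&=\gamma^{1/2}\ot\gamma^{1/2},\\
\Delta(x_i^+(z))&=x_i^+(z)\ot1+\vphi_i(\gamma_1^{1/2}z)\ot x_i^+(\gamma_1z),\\
\Delta(x_i^-(z))&=1\ot x_i^-(z)+x_i^-(\gamma_2z)\ot\psi_i(\gamma_2^{1/2}z),\\
\Delta(\vphi_i(z))&=\vphi_i(\gamma_2^{-1/2}z)\ot\vphi_i(\gamma_1^{1/2}z),\\
\Delta(\psi_i(z))&=\psi_i(\gamma_2^{1/2}z)\ot\psi_i(\gamma_1^{-1/2}z).
\end{align*}
{\bf Counit $\vep$}
\[
\vep(\gamma^{1/2})=\vep(\vphi_i(z))=\vep(\psi_i(z))=1,\qquad
\vep(x_i^\pm(z))=0.
\]
{\bf Antipode $a$}
\begin{gather*}
a(\gamma^{1/2})=\gamma^{-1/2},\qquad a(\vphi_i(z))=\vphi_i(z)^{-1},\qquad
a(\psi_i(z))=\psi_i(z)^{-1},\\
a(x_i^+(z))=-\vphi_i(\gamma^{-1/2}z)^{-1}x_i^+(\gamma^{-1}z),\\
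a(x_i^-(z))=-x_i^-(\gamma^{-1}z)\psi_i(\gamma^{-1/2}z)^{-1}.
\end{gather*}
\end{thm}

\begin{proof}
\emph{Step 1: the axioms.}
Put $K_i(z)=\vphi_i(\gamma^{1/2}z)$, $L_i(z)=\psi_i(\gamma^{1/2}z)$ and
\[
T^+=\begin{pmatrix}K_i&x_i^+\\0&1\end{pmatrix},\qquad
T^-=\begin{pmatrix}1&x_i^-\\0&L_i\end{pmatrix}.
\]
With matrix multiplication understood, the formulas of the theorem read
\begin{gather*}
\Delta T^+(z)=T^+(z)\ot T^+(\gamma_1z),\qquad
\Delta T^-(z)=T^-(\gamma_2z)\ot T^-(z),\\
\vep\,T^\pm(z)=1,\qquad a\,T^\pm(z)=T^\pm(\gamma^{-1}z)^{-1}.
\end{gather*}
Both iterated coproducts of $T^+(z)$ equal
$T^+(z)\ot T^+(\gamma_1z)\ot T^+(\gamma_1\gamma_2z)$, and $T^-$ is the mirror
image. The counit axiom is clear. If $M$ denotes multiplication, then
$M(a\ot1)\Delta$ and $M(1\ot a)\Delta$ send $T^\pm(z)$ to the product of a
matrix and its inverse. These axioms pass from generators to products, so only
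the relations remain to be checked. The counit visibly respects all of them.

\smallskip
\emph{Step 2: the relations \eqref{cartan}.}
Write $\langle X,Y\rangle=f$ for the relation
$X_i(z)Y_j(w)=f\,Y_j(w)X_i(z)$. This symbol is multiplicative in $X$ and in
$Y$. Put $[s]=g_{ij}(sz/w)$. Then \eqref{cartan} says that
$\langle K,K\rangle=\langle L,L\rangle=1$, which $\Delta$ and $a$ clearly
respect, and that
\begin{equation}\label{five}
\begin{gathered}
\langle K,x^+\rangle=[1],\qquad
\langle K,x^-\rangle=\frac1{[\gamma]},\qquad
\langle K,L\rangle=\frac{[\gamma^{-1}]}{[\gamma]},\\
\langle x^+,L\rangle=[\gamma^{-1}],\qquad
\langle x^-,L\rangle=\frac1{[1]}.
\end{gathered}
\end{equation}
Up to signs and a common shift of $z$ and $w$, the map $a$ replaces
$K,L,x^+,x^-$ by $K^{-1},L^{-1},K^{-1}x^+,x^-L^{-1}$. The five symbols become
\[
1/[1],\qquad[\gamma^{-1}],\qquad[\gamma^{-1}]/[\gamma],\qquad
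1/[\gamma],\qquad[1].
\]
These are the inverses of \eqref{five} with $\gamma$ replaced by $\gamma^{-1}$,
as an antihomomorphism requires.

Write $\Delta x^\pm=A^\pm+B^\pm$, where
\begin{align*}
A_i^+(z)&=x_i^+(z)\ot1, & B_i^+(z)&=K_i(z)\ot x_i^+(\gamma_1z),\\
A_i^-(z)&=x_i^-(\gamma_2z)\ot L_i(z), & B_i^-(z)&=1\ot x_i^-(z).
\end{align*}
Put $\Gamma=\gamma_1\gamma_2=\Delta\gamma$ and $\rho=\gamma_1/\gamma_2$.
Applying \eqref{five} in each tensor factor gives the following values of
$\langle\text{row},\text{column}\rangle$. A dot separates the contributions of
the two factors.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccccc}
 & A^+ & B^+ & A^- & B^- & \Delta L\\ \hline
\Delta K & [1] & [1] & \frac1{[\rho]}\cdot\frac{[\rho]}{[\Gamma]}
 & \frac1{[\Gamma]} & \frac{[\Gamma^{-1}]}{[\rho]}\cdot\frac{[\rho]}{[\Gamma]}\\
A^+ & & & & 1 & [\Gamma^{-1}]\\
B^+ & [1] & & \frac1{[\rho]}\cdot[\rho] &
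 & \frac{[\Gamma^{-1}]}{[\rho]}\cdot[\rho]\\
A^- & & & & & \frac1{[1]}\\
B^- & & & \frac1{[1]} & & \frac1{[1]}
\end{array}
\]
The first row and the last column say that $\Delta$ respects \eqref{five}. So
the algebra defined by \eqref{cartan} alone is a Hopf algebra. The other four
entries say that $[A^+,B^-]=[B^+,A^-]=0$ and
\begin{equation}\label{BA}
B_i^\pm(z)A_j^\pm(w)=g_{ij}(z/w)^{\pm1}A_j^\pm(w)B_i^\pm(z).
\end{equation}
By the functional equation, \eqref{BA} also holds with $A$ and $B$
interchanged.

\smallskip
\emph{Step 3: adding a relation.}
Call an expression $R$ \emph{skew-primitive} if $\vep(R)=0$ and
\[
\Delta R=R\ot P+Q\ot R,
\]
where $P,Q$ are products of $K$'s and $L$'s, and arguments may be shifted by
$\gamma_1$ or $\gamma_2$. The antipode axiom then gives $a(R)P+a(Q)R=0$, again
with shifted arguments. Since $P$ is invertible, $a(R)$ lies in the ideal
generated by $R$. So imposing $R=0$ gives a Hopf algebra again.

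\smallskip
\emph{Step 4: the relation \eqref{comm}.}
Each side of \eqref{comm} satisfies
\[
\Delta R(z,w)=R(z,\gamma_2w)\ot L_j(w)+K_i(z)\ot R(\gamma_1z,w).
\]
For the left side this is $[\Delta x^+,\Delta x^-]=[A^+,A^-]+[B^+,B^-]$. For
the right side, the two terms containing $\delta(\rho z/w)K_i(z)\ot L_i(w)$
cancel, and the other two form $\Delta R$. So the difference of the two sides
is skew-primitive.

\smallskip
\emph{Step 5: the relation \eqref{quad}.}
Let $R(x,x)$ be the difference of its two sides, a bilinear expression in the
currents. By \eqref{BA}, $R(B,A)=R(A,B)=0$, so $\Delta R=R(A,A)+R(B,B)$. The
$K$'s commute, the $L$'s commute, and the coefficients depend only on ratios of
the variables. Hence, with shifted arguments, this sum is
$R\ot1+K_iK_j\ot R$ for $x^+$ and $R\ot L_iL_j+1\ot R$ for $x^-$. So $R$ is
skew-primitive.

\smallskip
Finally, \eqref{cubic} follows from \eqref{quad}. For $x^+$, reordering gives
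\[
S(X_1,X_2,X_3)=\bigl((u+1)(v_1v_2+1)-h(uv_1+v_2)\bigr)X_3X_2X_1=0 .
\]
For $x^-$ one inverts $u,v_1,v_2$, which does not change $h$.
\end{proof}

The table shows why the two conventions are needed. If $a_{ij}=0$ but
$g_{ij}\neq1$, the coproduct of $[x_i^+(z),x_j^+(w)]$ retains the term
$(g_{ij}(z/w)-1)A_j^+B_i^+$. With the printed index in \eqref{cartan}, the entry
$\langle B^+,A^-\rangle$ would be $(g_{ji}/g_{ij})(\rho z/w)$. The coproduct of
\eqref{comm} would then retain a term unless $g_{ij}=g_{ji}$, in which case the
two definitions agree.

We turn to the second version. Suppose that $g_{ij}=G^+_{ij}/G^-_{ij}$, where
$G^+_{ij}$ and $G^-_{ij}$ are holomorphic on $\C^*$ and have no common zero.

\begin{defn}\label{d2}
In the Laurent series version of $U_q(g,\gsl_n)$ the currents are formal series
in $z$, and $\delta(z)=\sum_{l\in\mathbb Z}z^l$. In \eqref{cartan},
$g_{ij}^{\pm1}$ means the Laurent expansion in a fixed annulus free of zeros
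and poles of $g_{ij}$. In \eqref{cubic}, $h$ means any one Laurent expansion of
that function. Relation \eqref{quad} is replaced by
\begin{equation}\label{quad2}
G_{ij}^\mp(z/w)\,x_i^\pm(z)x_j^\pm(w)=G_{ij}^\pm(z/w)\,x_j^\pm(w)x_i^\pm(z).
\end{equation}
\end{defn}

One may take the coefficients of $\log\vphi_i$ and $\log\psi_i$ as generators,
as \cite{DI} does. The structure maps are then defined on them by taking
logarithms, and nothing below changes.

The relations now involve infinite sums. As in \cite{DI}, we compute with
generating functions, presupposing a completion in which the formulas make
sense. We multiply a product of currents, associatively, only by three kinds of
series: functions holomorphic on $\C^*$ of a ratio of its variables; the series
$h$, for the words of $S$; and the expansions that arise on moving its Cartan
currents by \eqref{cartan}. In particular we may not divide \eqref{quad2} by
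$G^\mp_{ij}$, so the argument that made \eqref{cubic} redundant is no longer
available.

We use one classical fact. If $f_1,f_2$ are holomorphic on $\C^*$ and have no
common zero, then $\alpha f_1+\beta f_2=1$ for some $\alpha,\beta$ holomorphic
on $\C^*$ \cite[Theorem~15.15]{Ru}.

\begin{thm}[Ding--Iohara]\label{t2}
The formulas of Theorem~\ref{t1} also make the algebra of Definition~\ref{d2}
a Hopf algebra.
\end{thm}

\begin{proof}
Steps 1--4 use a single expansion of each $g_{ij}$ and no property of $\delta$,
so they stand as written. The one difference is that \eqref{BA} with $A$ and
$B$ interchanged holds with another expansion of the same function. Step~5
applies to \eqref{quad2}, because $G_{ij}^\mp$ times any expansion of
$g_{ij}^{\pm1}$ is $G_{ij}^\pm$. Thus \eqref{cartan}, \eqref{comm} and
\eqref{quad2} define a Hopf algebra. By Step~3 it remains to show that $S$ is
skew-primitive in it.

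Fix the sign and let $(i_1,i_2,i_3)=(i,i,j)$. For $r<s$ put
\[
\zeta_{rs}=G^\pm_{i_ri_s}(z_r/z_s),\qquad \zeta_{sr}=G^\mp_{i_ri_s}(z_r/z_s).
\]
For either sign, the definition of $h$ with denominators cleared is
\begin{equation}\label{null}
(\zeta_{12}+\zeta_{21})(\zeta_{13}\zeta_{23}+\zeta_{31}\zeta_{32})
=h\,(\zeta_{13}\zeta_{12}\zeta_{32}+\zeta_{23}\zeta_{21}\zeta_{31}).
\end{equation}
In other words, $S$ vanishes when each word $X_kX_lX_m$ is replaced by
$\zeta_{kl}\zeta_{km}\zeta_{lm}$.

By trilinearity, $\Delta S$ is the sum of the terms $S(Y_1,Y_2,Y_3)$ in which
each $Y_r$ is $A^\pm_{i_r}(z_r)$ or $B^\pm_{i_r}(z_r)$. As in Step~5,
$S(A,A,A)+S(B,B,B)$ has the form $S\ot P+Q\ot S$. We show that every other term
is zero.

In such a term two of the currents, $Y_r$ and $Y_s$, are of the same kind, and
the third, $Y_t$, is of the other kind. The first two inherit \eqref{quad2},
that is, $\zeta_{sr}Y_rY_s=\zeta_{rs}Y_sY_r$. Choose $\alpha,\beta$ with
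$\alpha\zeta_{rs}+\beta\zeta_{sr}=1$ and put $W=\alpha Y_rY_s+\beta Y_sY_r$.
Then
\[
Y_rY_s=\zeta_{rs}W,\qquad Y_sY_r=\zeta_{sr}W .
\]
By \eqref{BA}, $Y_tY_r=(\zeta_{tr}/\zeta_{rt})Y_rY_t$, with the ratio expanded
in an annulus where neither function vanishes. The same holds with $s$ in place
of $r$. Expanding in these two annuli, put
\[
N=\zeta_{rt}^{-1}\zeta_{st}^{-1}\,WY_t .
\]
These multipliers are allowed, since $\alpha'\zeta_{rt}+\beta'\zeta_{tr}=1$
gives $\zeta_{rt}^{-1}=\alpha'+\beta'\zeta_{tr}/\zeta_{rt}$. Now
\[
Y_kY_lY_m=\zeta_{kl}\zeta_{km}\zeta_{lm}\,N
\]
for all six orderings $(k,l,m)$. Indeed, this holds for the two words ending in
$Y_t$, and moving $Y_t$ to the left past $Y_r$ replaces $\zeta_{rt}$ by
$\zeta_{tr}$, and likewise for $Y_s$. By \eqref{null}, $S(Y_1,Y_2,Y_3)=0$.
\end{proof}

\begin{ex}
We give completions in which every step above converges. If $h$ is not a
Laurent polynomial, we impose \eqref{cubic} with the denominator of $h$
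cleared. This does not affect the proof.

\smallskip
{\bf Case I.}
Let the $G_{ij}^\pm$ be Laurent polynomials, so that $\alpha,\beta$ can be
chosen to be Laurent polynomials too. Expand $g_{ij}$ at $0$. Let $\vphi_i(z)$
and $\psi_i(z)$ be power series in $z$ and $z^{-1}$ respectively, with
invertible constant terms. Each coefficient of each relation is then a finite
sum. So every algebra $U$ occurring in the proof is an ordinary algebra, graded
by giving degree $l$ to the coefficient of $z^{-l}$ in a current.

Let $U\hot U$ be spanned by the series $\sum_{l\ge l_0}y_l$ with
$y_l\in U_{d-l}\ot U_l$ and $d$ fixed. Let $\widehat U$ be obtained by
completing each $U_d$ with respect to the subspaces $\sum_{l\ge m}U_{d-l}U_l$.
Then $\Delta$ takes values in $U\hot U$ and $a$ takes values in $\widehat U$.
Both $M(a\ot1)$ and $M(1\ot a)$ converge as maps $U\hot U\to\widehat U$.

In the second tensor factor, the coefficient of $z^{-l}$ in $B^\pm$ has degree
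at least $l$, and every coefficient of $A^\pm$ has degree at least $0$. So a
product of $A$'s and $B$'s can be multiplied by power series in the ratios
$z/w$, where $z$ belongs to a $B$ and $w$ to an $A$. These are the expansions
that the proof applies to such products. The other multiplications in Step~2
are finite in each coefficient, because $K$ and $L$ are one-sided series.

For $g_{ij}(z)=(q^{-a_{ij}}-z)/(1-q^{-a_{ij}}z)$ one has $h=q+q^{-1}$. The
product of the constant terms of $\vphi_i$ and $\psi_i$ is group-like. Setting
it equal to $1$ gives $U_q(\widehat{\gsl}_n)$ with Drinfeld's
comultiplication.

\smallskip
{\bf Case II.}
Let $q^4\ne1$ and
$\theta_p(z)=\prod_{l>0}(1-p^l)(1-p^{l-1}z)(1-p^lz^{-1})$. For $a_{ij}\neq0$
take
\[
G^+_{ij}(z)=q^{-a_{ij}}\theta_p(q^{a_{ij}}z),\qquad
G^-_{ij}(z)=\theta_p(q^{-a_{ij}}z),
\]
and work over $\C[[p^{1/2}]]$. For $l>0$, let the coefficient of $z^{-l}$ in
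$\log\vphi_i$, and that of $z^l$ in $\log\psi_i$, be $p^{l/2}$ times a
generator, as in the Fock representation of \cite{DI}. Modulo any power of $p$,
the $G^\pm_{ij}$ are Laurent polynomials, and the series $g_{ij}^{\pm1}$,
$\vphi_i^{\pm1}$, $\psi_i^{\pm1}$ are one-sided up to finitely many terms. A
B\'ezout identity at $p=0$ gives $\alpha G^+_{ij}+\beta G^-_{ij}=1+O(p)$, which
is a unit. So Case~I applies modulo each power of $p$, with the degree bounds
shifted by a constant, and we pass to the inverse limit.
\end{ex}

The proof of Theorem~\ref{t2} uses nothing about the cubic relation except
\eqref{null}. It therefore applies to every simply laced Cartan matrix, and to
any relation $\sum f_{klm}X_kX_lX_m=0$ whose coefficients are functions of the
ratios of the variables with
$\sum f_{klm}\zeta_{kl}\zeta_{km}\zeta_{lm}=0$. It is special to degree three,
since in higher degree a mixed term can contain three currents of the same
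kind. For the higher Serre relations we refer to \cite{CJKT,Da,HY}.

\end{document}
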